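\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Obb}{\mathbb{O}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\angles}[1]{\langle#1\rangle}
\newcommand{\newword}[1]{\textsl{#1}}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
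\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Decreasing height in higher degree]{Decreasing height\\ beyond quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a quadratic field the Weil height decreases along the continued fractions attached to a triangle group, and this forces every point of the field to be a cusp. In higher degree such a pointwise descent is impossible. We show that descent survives for almost all points, in any degree, as soon as the normalized Lyapunov exponents of the Galois conjugates of the group have sum less than~$1$. In this case every orbit in the projective line over the trace field has positive lower density, and every Gauss map drives to bounded height all points outside a set of arbitrarily small density.

The result applies to ten of the thirteen noncocompact triangle groups with cubic invariant trace field. In particular, a positive proportion of the elements of $\Qbb(\cos(\pi/7))$, ordered by height, are cusps of the Hecke group $\Delta(2,7,\infty)$.
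\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a Gauss map, that is, a piecewise-projective map of an interval whose pieces come from a fuchsian group $\Gamma$ of finite covolume. If $\Gamma$ is defined over the integers of a number field $K$, then $T$ acts on the points of $K$, and those with a terminating expansion are the cusps of $\Gamma$. The problem of describing them goes back to Rosen~\cite{rosen}, for the Hecke groups $\Delta(2,q,\infty)$.

For quadratic $K$ the answer is known. All points are cusps for Hecke groups~\cite{leutbecher} and, more generally, for lattice Veech groups~\cite{mcmullen03}. Panti~\cite[Theorem~5.3]{panti} explained this by a descent. For each commensurability class of noncocompact quadratic triangle groups he built a Gauss map having \newword{property}~(H): symbolic orbits split into predetermined blocks, along each of which the height decreases. McMullen~\cite{mcmullen22} later gave a descent, with height bounds, valid for all quadratic lattice Veech groups.

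In degree at least $3$ the known results mostly exhibit points that are \emph{not} cusps; see~\cite{arnouxschmidt} and the references there. It is conjectured that for $q=7,9$ every point of $K$ is a cusp or a hyperbolic fixed point~\cite{hmty}, \cite{boulanger}. Winsor~\cite{winsor} recently found infinitely many orbits for $q=18$, and describes the cusp problem in these degrees as wide open. His computations, as well as the experiment in~\cite[\S5]{panti}, suggest that for some cubic groups the height keeps drifting down. As far as we know, it had not been proved for any triangle or Veech group of degree at least $3$ that the cusps make up a positive proportion of $\PP^1K$.

In this paper we prove that they do, whenever a computable number $\Lambda$, the sum of the normalized Lyapunov exponents of the conjugates of $\Gamma$, is less than~$1$. Informally, our result is the following; the precise statement is Theorem~\ref{main}.
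\begin{itemize}
\item[(H$'$)] If $\Lambda<1$ then, whatever the degree of $K$ and the choice of $T$, almost every point of $K$ descends along its $T$-orbit to almost bounded height. Moreover every $\Gamma$-orbit in $\PP^1K$, and in particular the set of cusps, has positive lower density.
\end{itemize}
The condition $\Lambda<1$ is automatic in degree $2$. It holds for the Hecke groups with $q=7,9,18$, which are those for which~\cite{winsor} expects all expansions to be finite or eventually periodic. Property~(H) itself fails for every Gauss map of degree at least~$3$ (Remark~\ref{noH}).

We do not prove the conjecture quoted above. We do reduce it to its ``almost all'' version, since by (H$'$) a single counterexample would produce a positive proportion of them. We prove nothing for $\Lambda\ge1$, and we do not show that upper and lower densities agree.

The first half of (H$'$) is modeled on Tao's theorem on Collatz orbits~\cite{tao22}, from which we take the idea of transporting an almost invariant measure from scale to scale by means of a fine-scale mixing estimate. Our mixing comes from a spectral gap, obtained by the method of Bourgain and Gamburd~\cite{bg} in the form given in~\cite{bds}, \cite{bisg}. We apply it to the surplus entropy of a random walk, in the spirit of~\cite{hs}. For one copy of $\mathrm{SL}_2\Rbb$, absolute continuity of Furstenberg measures with surplus entropy has recently been obtained in~\cite{ac}. Our Theorem~\ref{regular} is a statement of that kind. As we need several factors, infinite support and a rate of convergence, we prove it in full.

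In \S\ref{s2} we state the main theorem and give examples. In \S\ref{s3} we introduce a random walk that imitates the Gauss map, in \S\ref{s4} we prove the spectral gap, and in \S\ref{s5} the mixing estimate. In \S\ref{s6} we show that every orbit has full growth exponent. In \S\ref{s7} we define the flux of an orbit through a level of the height, and conclude.

\section{Modular embeddings and heights}\label{s2}

\begin{notation}
Let $K\subset\Rbb$ be a totally real field of degree $d=m+1\ge2$, with integer ring $\Obb$ and embeddings $\sigma_0=\mathrm{id},\sigma_1,\ldots,\sigma_m$. We let $\Gamma<\PSL_2\Obb$ be a fuchsian group of finite covolume such that:
\begin{itemize}
\item[(i)] $\Gamma$ has cusps, and its invariant trace field is $K$;
\item[(ii)] $\Gamma$ has a \newword{modular embedding}: for $1\le i\le m$ there is a holomorphic or antiholomorphic self-map $\phi_i$ of the hyperbolic plane $\Hcal$ with $\phi_i\circ g=\sigma_i(g)\circ\phi_i$ for all $g\in\Gamma$.
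\end{itemize}
We let $\lambda_i>0$ be the mean over $\Gamma\backslash\Hcal$ of the squared hyperbolic norm of the derivative of $\phi_i$, and set $\Lambda=\lambda_1+\cdots+\lambda_m$.
\end{notation}

Up to conjugation and finite index, nonarithmetic noncocompact triangle groups~\cite{cw} and nonarithmetic lattice Veech groups~\cite{moller} are of this form. By~(i) no $\phi_i$ is an isometry. The Schwarz--Pick lemma then gives $\lambda_i<1$, and $\abs{\sigma_i\tr g}<\abs{\tr g}$ for hyperbolic $g$ and $i\ge1$. Hence
\begin{equation}\label{gen}
\text{the trace of any hyperbolic element of $\Gamma$ generates $K$.}
\end{equation}

We recall the Gauss maps of~\cite[Definition~2.3]{panti}. Suppose that $0,1,\infty$ are cusps, and let $\Gamma^\pm$ be a group of matrices over $\Obb$, of determinant $\pm1$, containing $\Gamma$ with finite index. Take $A_1,\ldots,A_r\in\Gamma^\pm$, with $r\ge2$ and $\det A_r=1$, such that the intervals $A_aI_0$ partition $I_0=[0,\infty]$ from left to right. Then $T$ acts on $A_aI_0$ as $A_a\m$. For $\alpha\in I_0$ we have $T^k\alpha=A_{(k)}\m\alpha$, where $A_{(k)}$ is a product of $k$ of the $A_a$, and the intervals $A_{(k)}I_0$ shrink to $\alpha$~\cite[Theorem~5.1]{panti}. The orbit of $\alpha$ reaches $\set{0,\infty}$ if and only if $\alpha$ is a cusp. Indeed, a small enough horodisk at a cusp meets only those translates of the geodesic $(0,\infty)$ that end at that cusp.

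Let $H$ be the absolute height. The number of points of $\PP^1K$ with $H\le R$ is asymptotic to a constant times $R^{2d}$~\cite{schanuel}. The \newword{lower} and \newword{upper density} of a subset are the $\liminf$ and $\limsup$, as $R\to\infty$, of the proportion of these points that it contains.

\begin{theorem}\label{main}
Assume $\Lambda<1$.
\begin{enumerate}
\item Every $\Gamma$-orbit in $\PP^1K$ has positive lower density. In particular, so does the set of cusps.
\item For some $c>0$, the points whose $\Gamma$-orbit contains no point of height at most $M$ form a set of upper density $O(M^{-c})$.
\item For every Gauss map $T$, the upper density of
\[
\set{\alpha\in I_0\cap K: H(T^k\alpha)>M\text{ for all }k\ge0}
\]
tends to $0$ as $M\to\infty$.
\end{enumerate}
\end{theorem}

Some element of $\Gamma$ maps the complement of $I_0$ into $I_0$, changing heights by a bounded factor. So (1) implies that $T$ terminates on a set of positive lower density.

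\begin{example}
For $\Delta(l,q,\infty)$, the map $\phi_i$ sends the fundamental triangle conformally onto a Galois conjugate triangle, and $\lambda_i$ is the ratio of the two areas; compare~\cite{bm}. For $k$ prime to $2lq$, define $a,b\in(0,1)$ by $\cos\pi a=\cos(k\pi/l)$ and $\cos\pi b=\cos(k\pi/q)$. The corresponding triangle has area $\pi\abs{1-a-b}$. Each of the thirteen noncocompact triangle groups with cubic invariant trace field~\cite{nv} is commensurable with one of the following.
\[
\begin{array}{c|ccccccc}
(l,q)&(2,7)&(2,9)&(2,18)&(3,7)&(3,9)&(6,18)&(2,14)\\ \hline
\Lambda&\frac35+\frac15&\frac57+\frac17&\frac12+\frac14&\frac5{11}+\frac1{11}&\frac15+\frac15&\frac27+\frac17&\frac23+\frac13
\end{array}
\]
Theorem~\ref{main} applies to all but the last class, which contains three of the groups. It also applies to the quartic group $\Delta(3,15,\infty)$, for which $\Lambda=7/9$. Together with~\cite{winsor}, it shows that $\Delta(2,18,\infty)$ has infinitely many orbits of positive lower density.
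\end{example}

We write $\norm{g}$ for the operator norm, and $Dg(x)=\norm{gv}^{-2}$ for the angular derivative of $g$ at the point $x\in\PP^1\Rbb$ spanned by the unit vector $v$. The group $G=(\PSL_2\Rbb)^m$ acts on the torus $Y=(\PP^1\Rbb)^m$, which carries its Haar probability. We write $\sigma_ig$ for the components of $g\in G$ and $Jg(\xi)=\prod_{i\ge1}D(\sigma_ig)(\xi_i)$ for its Jacobian. A star denotes push-forward of measures and densities, so that $g\m*f=Jg\cdot f\circ g$.

We embed $\Gamma$ in $G$ and $\PP^1K$ in $Y$ via $\sigma_1,\ldots,\sigma_m$, and write $\hat\alpha$ for the image of $\alpha$. If $\alpha$ is spanned by $v\in K^2$, whose entries generate an ideal of norm $N_v$, we set
\[
\omega(\alpha)=e^{-t(\alpha)}=N_v^2\prod_{i=0}^m\norm{\sigma_iv}^{-2}.
\]
Then $0\le t=2d\log H+O(1)$ and, for $g\in\Gamma$,
\begin{equation}\label{cocycle}
\omega(g\alpha)=\omega(\alpha)\,Dg(\alpha)\,Jg(\hat\alpha).
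\end{equation}

\begin{remark}\label{noH}
Let $d\ge3$ and let $T$ be any Gauss map. The matrix $A_r$ is parabolic, so all conjugates of $A=A_r^kA_1$ have spectral radii $\mu_i\asymp k$. Fix $k$ so large that $\mu=\mu_0\m\mu_1\cdots\mu_m>1$. Given $j$, choose $\alpha\in K$ very near the attracting fixed point of $A$, with each other conjugate very near the repelling fixed point of $\sigma_iA$. The orbit of $\alpha$ follows the word $r^k1$ for $j$ periods, while $H^d$ gets multiplied by about $\mu^j$. Hence this periodic sequence cannot be split into decreasing blocks, and (H) fails.
\end{remark}

\section{A random walk}\label{s3}

From now on $\Lambda<1$. It suffices to prove Theorem~\ref{main} for a subgroup of finite index, so we assume that $\Gamma$ is torsion-free. It is then free, and we fix a basis. We set $o=\sqrt{-1}$, $\norm{g}_G=\max_{i\ge1}\norm{\sigma_ig}$ and $\abs{g}=\max(\norm g,\norm{g}_G)$. By Schwarz--Pick, $\abs g\ll\norm g$. Letters $C,c$ denote positive constants that may change from line to line. A quantity is \newword{negligible} if it is exponentially small in $n$, at a rate that may depend on the parameters already fixed.

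Let $p$ be the Furstenberg--Lyons--Sullivan discretization of Brownian motion based at $o$~\cite{ls}, \cite{dd}. It is a probability on $\Gamma$ with generating support, and $\check p$ denotes its image under inversion. We use the following facts.
\begin{itemize}
\item[(W1)] Lebesgue measure is $p$-stationary: $\sum_gp(g)Dg\m=1$ almost everywhere. By Fatou's lemma the sum is at most $1$ everywhere. The same holds for $p^{*n}$, whence $p^{*n}(g)\le\norm g^{-2}$.
\item[(W2)] $\sum p(g)\abs g^c<\infty$ for some $c>0$~\cite{dd}. Thus there is $C_0$ such that, for independent steps $g_j$ and $l\ge C_0n$, the event $\sum_{j\le n}\log\abs{g_j}>l$ has probability at most $e^{-cl}$.
\item[(W3)] There are $\chi_0,\ldots,\chi_m>0$ with the following property~\cite[Chapter~V]{bl}. Let $\eps>0$, and let $g$ have law $p^{*n}$ or $\check p^{*n}$. Outside an event of negligible probability, uniformly in the unit vector $v$, both $\log\norm{\sigma_ig}^2$ and $\log\norm{(\sigma_ig)v}^2$ are within $\eps n$ of $\chi_in$.
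\item[(W4)] $\chi_i=\lambda_i\chi_0$ for $i\ge1$.
\end{itemize}
For (W4), the exponents of $p$ are a fixed multiple of the Brownian ones~\cite{dd}. The map $\phi_i$ sends Brownian motion to a Brownian motion whose clock runs, by the ergodic theorem, at mean speed $\lambda_i$. We put
\[
\chi=\chi_1+\cdots+\chi_m,\qquad\kappa=\chi_0-\chi=(1-\Lambda)\chi_0>0.
\]

Call $g$ \newword{$\eps$-typical} (at time $n$) if the bounds on the norms $\norm{\sigma_ig}$ in (W3) hold and $g$ has word length at most $e^{\eps n}$. Word length is polynomially bounded by the norm, so by (W2) and (W3) atypical elements have negligible mass. We also note the following consequence of (W3).
\begin{itemize}
\item[(W5)] If $\gamma$ has law $\check p^{*n}$ and is independent of $\zeta,\zeta'\in Y$ then, outside a negligible event, $\gamma\zeta$ and $\gamma\zeta'$ differ by at most $e^{-(\chi_i-\eps)n}$ in the $i$th coordinate, for each $i$.
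\end{itemize}

\begin{definition}
Fix a left-invariant Riemannian metric on $G$. A probability $\theta$ on $\Gamma$ is \newword{$(a,n)$-diffuse} if its atoms are at most $e^{-4an}$, and each $g$ in its support has $\abs g\le e^{n/a}$, has word length at most $e^{an}$, and lies within $e^{-an}$ of $1$ in $G$.
\end{definition}

\begin{lemma}\label{cells}
There is $a>0$ such that, for all small $\eps$ and large $n$, removing a negligible mass from $\check p^{*n}$ leaves a measure $\sum_\iota q_\iota\,\gamma_\iota*\theta_\iota$, with $\gamma_\iota$ $\eps$-typical and $\theta_\iota$ $(a,n)$-diffuse.
\end{lemma}
\begin{proof}
The typical elements lie in a subset of $G$ of volume $O(e^{(\chi+m\eps)n})$. Partition them into $O(e^{(\chi+m\eps+3ma)n})$ classes of diameter at most $e^{-an}$. For small $a$ and $\eps$, the classes of mass less than $e^{-(\chi+\kappa/2)n}$ have negligible total mass. On each other class the conditional measure has atoms at most $e^{-(\kappa/2-\eps)n}$, by (W1). Write it as $\gamma_\iota*\theta_\iota$ with $\gamma_\iota$ in the class.
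\end{proof}

\section{A spectral gap}\label{s4}

Throughout this section $L$ is an arbitrary proper closed connected subgroup of $G$, and $U$ is a small fixed ball around $1$. We write $A^{(\varrho)}$ for the $\varrho$-neighborhood of $A$, and $\Ncal(A,\varrho)$ for its covering number by $\varrho$-balls.

\begin{lemma}\label{escape}
If $g,h\in\Gamma\cap U$ are within $C\m(\abs g\abs h)^{-C}$ of $L$, then they commute. Moreover, $\Gamma$ is dense in $G$.
\end{lemma}
\begin{proof}
By Goursat's lemma, the Lie algebra of $L$ either has a solvable projection to one factor, or projects to a pair of factors as the graph of an isomorphism. So for $\tau=\tr[g,h]\in\Obb$ one of the algebraic integers $\sigma_i\tau-2$, or $\sigma_i\tau-\sigma_j\tau$ with $i\ne j$, is $O(C\m(\abs g\abs h)^{-C})$. Its conjugates are $O(\abs g^2\abs h^2)$, so it vanishes if $C$ is large. By~\eqref{gen} the commutator is not hyperbolic, and there is no torsion, so $\tau=\pm2$. As $U$ is small, $\tau=2$. Thus $g$ and $h$ have a common fixed point, and commute.

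By Lemma~\ref{cells} the closure of $\Gamma$ has a nontrivial identity component $G_1$. The group $\Gamma\cap G_1$ is dense in $G_1$, is generated by its elements in $U$, and is normal in $\Gamma$. If $G_1\ne G$ it is abelian, which is impossible in a nonabelian free group.
\end{proof}

We need the product theorem of He and de Saxc\'e~\cite[Theorem~1.2]{hds}. \emph{For $\kappa'>0$ there is $\eps'>0$ such that, for small $\delta$, we have $\Ncal(S^3,\delta)\ge\delta^{-\eps'}\Ncal(S,\delta)$ whenever $S\subset U$ satisfies the following: $\Ncal(S,\delta)\le\delta^{-\dim G+\kappa'}$; the image of $S$ in each quotient of $G$ by a proper closed connected normal subgroup has $\varrho$-covering number at least $\delta^{\eps'}\varrho^{-\kappa'}$ for all $\varrho\ge\delta$; and $S$ lies in no $L^{(\delta^{\eps'})}$.}

Let $\mu_\delta$ be the convolution of $\mu$ with the normalized indicator of the $\delta$-ball. The next lemma and its proof follow~\cite[Lemma~2.5]{bds}.

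\begin{lemma}\label{flat}
For $\kappa'>0$ there is $\eps>0$ such that the following holds for small $\delta$. Let $\mu$ be a probability on $U$ with $\mu(gL^{(\varrho)})\le\delta^{-\eps}\varrho^{\kappa'}$ for all $g$, $L$ and $\varrho\ge\delta$. If $\norm{\mu_\delta}_2\ge\delta^{-1/12}$, then $\norm{(\mu*\mu)_\delta}_2\le\delta^\eps\norm{\mu_\delta}_2$.
\end{lemma}
\begin{proof}
Suppose not, and write $\approx$ for equality up to factors $\delta^{O(\eps)}$. For $h=1,2,4,\ldots$ let $A_h$ be the $\delta$-neighborhood of $\set{h\le\mu_\delta<2h}$. Then $h1_{A_h}\ll\mu_{2\delta}$ and $\mu_\delta\le1+2\sum h1_{A_h}$, with $O(\log(1/\delta))$ nonzero terms. Changing the scale by a bounded factor changes $L^2$ norms by a bounded factor. So some $A=A_h$ and $A'=A_{h'}$ satisfy
\[
hh'\norm{1_A*1_{A'}}_2\ge\delta^{O(\eps)}\norm{\mu_\delta}_2 .
\]
By Young's inequality, $h\abs A\approx1$, $\abs A\approx\abs{A'}\approx\norm{\mu_\delta}_2^{-2}$ and $\norm{1_A*1_{A'}}_2^2\approx\abs A^3$. The Balog--Szemer\'edi--Gowers theorem~\cite[Theorem~6.10]{tao08} then gives a $\delta^{-O(\eps)}$-approximate subgroup $S_1$, contained in a fixed compact set, and $x\in G$ such that
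\[
\Ncal(S_1,\delta)\approx\Ncal(A\cap xS_1,\delta)\approx\Ncal(A,\delta).
\]
Boundedly many left translates of $S=S_1^2\cap U$ cover $S_1$. Hence $\Ncal(S^3,\delta)\approx\Ncal(S,\delta)\le\delta^{-\dim G+1/7}$, and some left translate of $S^{(C\delta)}$ has $\mu$-mass $\approx1$. By the assumption on $\mu$, the set $S$ also satisfies the last two hypotheses of the product theorem. For small $\eps$ this is a contradiction.
\end{proof}

\begin{theorem}\label{gap}
For $a>0$ there are $b,c>0$ such that, for large $n$, every $(a,n)$-diffuse $\theta$ satisfies $\norm{\theta*f}_2\le e^{-cn}\norm f_2$ for all $f\in L^2(Y)$ whose frequencies have sup norm between $e^{bn}$ and $e^{n^2}$.
\end{theorem}
\begin{proof}
Let $\mu=\check\theta*\theta$. On a free group, a function supported on words of length at most $R$ has convolution norm at most $(1+R)^{3/2}$ times its $\ell^2$ norm~\cite{haagerup}. So $\mu$ has norm at most $e^{-an/2}$ on $\ell^2(\Gamma)$. Since cyclic groups are amenable, $\mu^{*j}$ gives mass at most $e^{-anj/2}$ to any coset of a cyclic subgroup.

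Let $j\le n^2$, so that $\mu^{*2j}$ is supported in $U$, and let $\varrho\le e^{-C_1nj}$ with $C_1=C_1(a)$ large. Apply Lemma~\ref{escape} to the quotients $s\m s'$ of points of $gL^{(\varrho)}$ in the support of $\mu^{*j}$. It shows that these points lie in one such coset, so $\mu^{*j}(gL^{(\varrho)})\le e^{-anj/2}$. This bound passes to higher convolution powers.

Now let $e^{bn}\le R\le e^{n^2}$ and $\delta=R^{-2}$. For $j\ge n\m\log(1/\delta)$ and $\varrho\ge\delta$ we obtain
\[
\mu^{*j}(gL^{(\varrho)})\le e^{an}\varrho^{a/2C_1}.
\]
If $b$ is large then $e^{an}\le\delta^{-\eps}$. A bounded number of applications of Lemma~\ref{flat} gives $j\le Cn\m\log R$ with $\norm{(\mu^{*j})_\delta}_2\le R^{1/6}$.

Let $\pi(g)f=(Jg\m)^{1/2}f\circ g\m$, a unitary representation. Let $f$ be a unit vector with frequencies of norm in $[R,2R]$. We claim that
\begin{equation}\label{coeff}
\int_{\norm g_G\le2}\abs{\angles{\pi(g)f,f}}^2\,dg\ll R^{-2/3}.
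\end{equation}
Averaging over rotations on both sides reduces this to coefficients between two characters, and these factor over the coordinates. In a coordinate where the first frequency $k$ has $\abs k\ge R$, and at Cartan parameter $s$, the coefficient is
\[
\int e^{\sqrt{-1}(k\psi(x)-k'x)}\psi'(x)^{1/2}dx,\qquad\psi'(x)=(\cosh s-\sinh s\cos x)\m .
\]
Since $\abs{\psi''}+\abs{\psi'''}\gg s$, van der Corput's lemma bounds it by $O((Rs)^{-1/3})$. This gives~\eqref{coeff}.

Elements of the $\delta$-ball move $f$ by $O(\delta R)$. By Jensen's inequality and~\eqref{coeff},
\[
\norm{\pi(\theta)f}_2^{2j}\le\angles{\pi(\mu^{*j})f,f}\ll R^{1/6}R^{-1/3}+R\m .
\]
Thus $\norm{\pi(\theta)f}_2\le e^{-cn}$. Finally, $\theta*f$ differs from $\pi(\theta)f$ by $O(e^{-an})$ in norm, and there are only $O(n^2)$ dyadic frequency ranges to add up.
\end{proof}

\section{Mixing at fine scales}\label{s5}

Let $\rho_n=\check p^{*n}*1=\sum_gp^{*n}(g)Jg$, a probability density on $Y$. By (W2), up to a negligible error in $L^1$ it is a nonnegative function of $C^1$ norm at most $e^{Cn}$.

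\begin{theorem}\label{regular}
There is a probability density $\rho$ on $Y$ such that $\norm{\rho_n-\rho}_1$ is negligible. In particular $\check p*\rho=\rho$.
\end{theorem}
\begin{proof}
Call $\eta>0$ \newword{admissible} if the integral of $\rho_n$ over $\set{\rho_n>e^{\eta n}}$ is negligible. Large numbers are admissible; let $\eta_0$ be the infimum of the admissible ones. Fix an admissible $\eta$ and an integer $A\ge1$, and write $N=n+k$ with $n=\lfloor N/(A+1)\rfloor$.

Let $f$ be the Fej\'er mean, of degree $\lfloor e^{n^2}\rfloor$, of the restriction of $\rho_k$ to $\set{\rho_k\le e^{\eta k}}$. Then $\norm{f-\rho_k}_1$ is negligible, $\norm f_1\le1$, and $\norm f_2^2\le e^{\eta k}$. Split $f=f'+f''$ into frequencies below and above $e^{bn}$, with $a$ from Lemma~\ref{cells} and $b$ from Theorem~\ref{gap}. Up to a negligible error in $L^1$ we have $\rho_N=u+v$, where
\[
u=\sum q_\iota\,\gamma_\iota*\theta_\iota*f',\qquad
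v=\sum q_\iota\,\gamma_\iota*h_\iota,\qquad h_\iota=\theta_\iota*f''.
\]
There are $C_2,c_0>0$, independent of $\eta$, $A$ and $\eps$, such that
\begin{equation}\label{uv}
\norm u_{C^1}\le e^{C_2n},\qquad\norm{h_\iota}_2^2\le e^{\eta k-2c_0n}.
\end{equation}
Fix $\eps<c_0/6m$, and let $w=\sum q_\iota\,\gamma_\iota*1$, so that $w\le2\rho_n$. By Cauchy--Schwarz, $v^2\le w\sum q_\iota\,\gamma_\iota*(h_\iota^2)$. On the set $E=\set{w\le e^{(\eta+c_0)n}}$ we therefore have
\begin{equation}\label{vE}
\int_Ev^2\le e^{\eta N-c_0n}.
\end{equation}

\paragraph{\emph{Claim}} The integral of $\rho_N$ outside $E$ is negligible.

\paragraph{\emph{Proof of Claim}} For unit vectors $x,x'$ and any $g$ we have $\norm{gx'}\le\norm{gx}(1+\norm g^2\norm{x-x'})$. As the $\gamma_\iota$ are typical, moving each coordinate by at most $e^{-(\chi_i-\eps)n}$ changes $w$ by a factor at most $e^{5m\eps n}$. By (W5), random points with densities $\rho_N$ and $\rho_n$ can be coupled so as to be that close, outside a negligible event. If the first is not in $E$, then $\rho_n>e^{\eta n}$ at the second. This has negligible probability. \qed

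\smallskip
The set $\set{\rho_N>e^{\eta'N}}$ has measure at most $e^{-\eta'N}$. By the Claim, \eqref{uv}, \eqref{vE} and Cauchy--Schwarz, $\eta'$ is admissible as soon as
\[
\eta'>\max\Bigl(\frac{C_2}{A+1},\ \eta-\frac{c_0}{A+1}\Bigr).
\]
As $A$ is arbitrary, $\eta_0=0$.

For any given $A$ we may thus take $\eta<c_0/A$. Then $\norm v_1$ is negligible by~\eqref{uv}, so $\rho_N$ is negligibly close to a function of $C^1$ norm at most $e^{C_2N/(A+1)}$. Let $\Psi$ be a smooth approximate identity on the torus at scale $e^{-\chi_*N/2}$, where $\chi_*=\min_{i\ge1}\chi_i$. Taking $A$ large, we see that convolution with $\Psi$ changes $\rho_N$ and $\rho_{N+1}$ negligibly in $L^1$. By (W5), $\norm{\Psi*(\rho_{N+1}-\rho_N)}_1$ is negligible too. Hence so is $\norm{\rho_{N+1}-\rho_N}_1$.
\end{proof}

\section{The growth of an orbit}\label{s6}

Theorem~\ref{regular} concerns almost every point of $Y$, while an orbit is countable. The next result bridges this gap.

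\begin{theorem}\label{growth}
For every $\Gamma$-orbit $\Ocal\subset\PP^1K$ and every $s<1$, the series $\sum_{\alpha\in\Ocal}\omega(\alpha)^s$ diverges.
\end{theorem}

Since $\Gamma$ is dense in $G$, it contains an element $\gamma$ that is elliptic in all factors of $G$. After conjugation, $\gamma$ is a cyclically reduced word. Let $\Sigma$ be the set of reduced words having the same first letter and the same last letter as $\gamma$. Words of $\Sigma$ multiply without cancellation. For any $g\in\Gamma$ we have $\gamma^kg\gamma^k\in\Sigma$ for large $k$, and $\gamma^k\to1$ in $G$ along a subsequence. So the semigroup $\Sigma$ is dense in $G$.

Given integers $M_1,\ldots,M_m$, let $\Qcal_k$ be the partition of $Y$ obtained by cutting the $i$th circle into $M_i^k$ equal arcs, and put $M=\prod M_i$. In this section the constants $C,c,C_3,C_4,c_1$ do not depend on $\eps$ or $n$.

\begin{lemma}\label{blocks}
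For small $\eps$ and large $n$ there are integers $e^{\chi_in}\le M_i\le Ce^{\chi_in}$ and, for each $B\in\Qcal_1$, a set $W(B)\subset\Sigma$ of words of equal length, such that for $w\in W(B)$ the following hold.
\begin{itemize}
\item[(a)] For $i\ge1$ we have $\norm{\sigma_iw}^2\le M_i$, and $D(\sigma_iw)\ge M_i/C$ on $B$.
\item[(b)] $\sharp W(B)\ge e^{c_1n}$ and $\norm w^2\le e^{Cn}$.
\item[(c)] $\sharp W(B)\ge e^{(\kappa-C\eps)n}$ and $\norm w^2\le e^{(\chi_0+C\eps)n}$, except for some \newword{bad} cells of total measure at most $\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a bounded symmetric neighborhood $V$ of $1$ in $G$, and a finite $\Sigma_1\subset\Sigma$ with $V^2\subset\Sigma_1\m V$. Any $h\in G$ is moved into $V$ by left multiplication by $O(1+\log\norm h_G)$ elements of $\Sigma_1$. For $\xi\in Y$, let $h_\xi\in G$ have as $i$th component the symmetric matrix scaling the line $\xi_i$ by $e^{-\chi_in/2}$. With $M_i=\lceil Ce^{\chi_in}\rceil$, every $w\in Vh_\xi$ satisfies (a) on the cell of $\xi$.

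Suppose we are given words $g\in\Sigma$ of equal length, with $\norm{gh_\xi\m}_G\le e^l$ and $l\ge1$. We can move each into $Vh_\xi$ by a prefix in $\Sigma$ of length $O(l)$. They remain distinct, and a proportion $\gg1/l$ of them end up with equal length. Applying this to the $2^n$ products of $n$ factors taken from two words of $\Sigma$ of equal length, we get (a) and (b) for any cell.

For (c), let $\rho_n^z$ be the sum of $p^{*n}(g)Jg$ over the words $g$ ending with the letter $z$. The first letter of the $\check p$-walk almost surely stabilizes~\cite{cs}. So $\rho^z_n$ differs in $L^1$ from $\sum_g\check p^{*k}(g)\,g*\rho_{n-k}$, summed over the words beginning with $z\m$, by an amount that tends to $0$ with $k$, uniformly in $n\ge k$. By Theorem~\ref{regular}, $\rho_n^z$ converges in $L^1$ to some $\rho^z$. Fix $z$ with $\rho^z\ne0$. By (W3) the limit is unchanged if, at each $\zeta\in Y$, we keep only the $\eps$-typical $g$ with $Jg(\zeta)\ge e^{(\chi-m\eps)n}$.

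Choose a letter $y$ such that $zy\gamma$ is reduced. As $\Sigma$ is dense in $G$, for almost every $\xi$ there is $h\in\Sigma$ with $\rho^z(yh\xi)>0$. Hence there is a finite subset of $\Sigma$ with the following property. For large $n$ and all $\xi$ outside a set of measure $\eps$, it contains an $h$ for which the restricted sum at $\zeta=yh\xi$ is at least $e^{-\eps n}$. By (W1) each term is at most $e^{-(\kappa-d\eps)n}$. So there are at least $e^{(\kappa-C\eps)n}$ such words $g$, all of the same length. Each has $D(\sigma_ig)(\zeta_i)\ge e^{(\chi_i-C\eps)n}$. Prefixing two letters to $gyh$ gives $g'\in\Sigma$ with $\norm{g'h_\xi\m}_G\le e^{C\eps n}$. The procedure above now yields (a)--(c) for the cell of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Let $P$ be the Markov kernel on $Y$ that moves $\xi\in B\in\Qcal_1$ to $w\xi$, with $w$ uniform in $W(B)$. Start the chain at $\hat\alpha$, for some $\alpha\in\Ocal$, and let $\mu_l$ be its law at time $l$. For a probability $\mu$ on $Y$ let
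\[
\Dcal_k(\mu)=\sum_{B\in\Qcal_k}\mu(B)\log\bigl(M^k\mu(B)\bigr)\in[0,k\log M].
\]
This is convex in $\mu$, and is at most $2\log\norm{\mu^{(k)}}_2$, where $\mu^{(k)}$ is the density equal to $M^k\mu(B)$ on $B$. Choose a sequence $N\to\infty$ along which $N\m\sum_{l<N}\Dcal_k(\mu_l)$ converges for every $k$, and call the limit $\Phi(k)$. Our goal is the bound $\Phi(1)\le C$.

By (a), for $w\in W(B)$ the $w$-preimage of a cell of $\Qcal_k$ meets boundedly many cells of $\Qcal_{k+1}$ inside $B$. Conditioning on $B$ and $w$, we obtain $\Dcal_k(\mu P)\le\Dcal_{k+1}(\mu)-\Dcal_1(\mu)+C_3$. Setting $\eta=\Phi(1)-C_3$, it follows that
\begin{equation}\label{super}
\Phi(j+k)-\Phi(j)\ge k\eta\qquad\text{for all }j,k.
\end{equation}

\paragraph{\emph{Claim}} Let $n$ be large, let $A\ge1$, let $j$ be large in terms of $\eps,n,A$, and let $1\le k\le2Aj$. Let $\mu'$ be a probability on a cell $B\in\Qcal_j$ that gives mass at most $e^\delta M^{-k}$ to each cell of $\Qcal_{j+k}$. Then $\Dcal_k(\mu'P^j)\le\delta+Cj$. If $\delta\ge C_4nj$, then $\Dcal_k(\mu'P^j)\le\delta+Cj-cnj$.

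\paragraph{\emph{Proof of Claim}} Consider the itineraries $(B_1,w_1,\ldots,B_j,w_j)$ that the chain can follow from some point of $B$. Let $\Theta$ be the sum over them of the point masses at $g=w_j\cdots w_1$, with weights $\prod_l\sharp W(B_l)\m$. Then $\mu'P^j\le\Theta*\mu'$. By (a), for $l<j$ the set $w_l\cdots w_1B$ meets at most $3^m$ cells of $\Qcal_1$. So $\Theta$ has total mass at most $3^{mj}$. Since $g$, the earlier steps and $B_l$ determine $w_l$, the atoms of $\Theta$ are at most $3^{mj}e^{-c_1nj}$.

Each such $g$ has $\norm{\sigma_ig}^2\le M_i^j$, and $D(\sigma_ig)\ge C^{-j}M_i^j$ at one point of $B$. As the sides of $B$ are $O(M_i^{-j})$, the latter bound holds on all of $B$, with a larger $C$. There are two consequences. First, $g*\mu'$ gives mass at most $C^je^\delta M^{-k}$ to each cell of $\Qcal_k$. Second, $\norm{g'g\m}_G\le C^j$ for any two such elements.

Group these elements into $C^je^{3manj}$ classes of diameter at most $e^{-anj}$ in the right-invariant metric, and write $\Theta=\sum q_\iota\,\theta_\iota*g_\iota$ accordingly. Choose $a$ small, independently of $\eps$ and $n$. Then the classes with $q_\iota<e^{-c_1nj/4}$ have total mass at most $e^{-c_1nj/8}$, and for all other classes $\theta_\iota$ is $(a,nj)$-diffuse.

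Let $f_\iota$ be the Fej\'er mean of $g_\iota*\mu'$, of degree $M_i^k$ in the $i$th coordinate. Then $\norm{f_\iota}_1=1$ and $\norm{f_\iota}_2^2\le\norm{f_\iota}_\infty\le C^je^\delta$. Elements near $1$ are $2$-Lipschitz in each coordinate, so
\[
\norm{(\theta_\iota*g_\iota*\mu')^{(k)}}_2\ll\norm{\theta_\iota*f_\iota}_2\ll\norm{f_\iota}_2 .
\]
This gives the first bound. For diffuse $\theta_\iota$, split $f_\iota$ at frequency $e^{bnj}$ and apply Theorem~\ref{gap}. Summing over all classes, we obtain
\[
\norm{(\mu'P^j)^{(k)}}_2\le C^j\bigl(e^{\delta/2-cnj}+e^{Cnj}\bigr),
\]
which gives the second bound. \qed

\smallskip
Suppose $\eta>0$. Fix an integer $A\ge2C_4n/\eta$, and let $Aj\le k\le2Aj$ with $j$ large. Split a probability $\mu$ into pieces, according to the cell $B\in\Qcal_j$ and to the integer $h=\lceil\log^+(M^k\mu(B')/\mu(B))\rceil$, where $B'\subset B$ is the cell of $\Qcal_{j+k}$. If a piece has mass $q\mu(B)$, the Claim applies to its normalization with $\delta=h-\log q$.

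Put $\Ecal=\Dcal_{j+k}(\mu)-\Dcal_j(\mu)$. The mean of $h$ is between $\Ecal$ and $\Ecal+2$, and the mean of $-\log q$ is at most $\log(k\log M+2)$. As $h\le1+k\log M$, the pieces with $h\ge C_4nj$ have total mass at least $(\Ecal-C_4nj)/(1+k\log M)$. By convexity,
\[
\Dcal_k(\mu P^j)\le\Ecal+Cj-cnj\,\frac{\Ecal-C_4nj}{1+k\log M}.
\]
Average this over $\mu=\mu_l$, and use~\eqref{super} and $\log M\le Cn$. We get
\[
\Phi(j+k)\ge\Phi(j)+\Phi(k)+(c\eta-C)j.
\]
Let $j+k$ run through a sequence realizing the finite number $\liminf\Phi(l)/l$, with $j=\lfloor(j+k)/(A+1)\rfloor$. It follows that $c\eta\le C$. Hence $\Phi(1)\le C$.

We have $\Dcal_1(\mu)\ge\mu(\text{bad cells})\log(1/\eps)-\log2$. So, along our sequence $N$, the expected proportion of time spent in bad cells is at most $C/\log(1/\eps)$. Given $\eps'>0$, take $\eps$ small and then $n$ large. Let $g_N=w_N\cdots w_1$ be the product of the first $N$ steps, which determines the steps. By Lemma~\ref{blocks}, its Shannon entropy is at least $(\kappa-\eps')nN$. By~\eqref{cocycle} and Lemma~\ref{blocks}, the expectation of $t(g_N\alpha)$ is at most $t(\alpha)+(\kappa+\eps')nN$.

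The stabilizer of $\alpha$ is cyclic, and $g_N$ has word length at most a constant times $N$. So passing from $g_N$ to $g_N\alpha$ loses only $O(\log N)$ of entropy. If $\sum_\Ocal\omega^s$ converges, Gibbs' inequality bounds the entropy of $g_N\alpha$ by $s$ times the expectation of $t(g_N\alpha)$, plus a constant. Therefore $\kappa-\eps'\le s(\kappa+\eps')$ for all $\eps'$, and $s\ge1$.
\end{proof}

\section{Flux}\label{s7}

For integers $r\ge0$ let $S_r=\set{\alpha\in\PP^1K:r\le t(\alpha)<r+1}$. If $\alpha\ne\beta$, the product formula gives
\[
\prod_{i=0}^m\abs{\sin\angle(\sigma_i\alpha,\sigma_i\beta)}\ge(\omega(\alpha)\omega(\beta))^{1/2}.
\]
So the points $(\alpha,\hat\alpha)$, for $\alpha\in S_r$, are $ce^{-r/d}$-separated in $\PP^1\Rbb\times Y$. Hence, for every Lipschitz $\psi\ge0$ on that space,
\begin{equation}\label{sep}
\sum_{\alpha\in S_r}\omega(\alpha)\psi(\alpha,\hat\alpha)\ll\int\psi+e^{-r/d}\Lip\psi .
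\end{equation}

Fix $\delta>0$, small in terms of $d$. By Theorem~\ref{regular} there are $\rho^{[r]}\ge0$ with $\norm{\rho^{[r]}}_{C^1}\ll e^{\delta r}$ and $\norm{\rho^{[r]}-\rho}_1\ll e^{-cr}$. Define a measure $\nu$ on $\PP^1K$ by $\nu(\alpha)=\omega(\alpha)\rho^{[r]}(\hat\alpha)$ for $\alpha\in S_r$, and let $\nu_r$ be its restriction to $\set{t\ge r}$.

Let $Q$ be the kernel that moves $\alpha$ to $g\m\alpha$ with probability $p(g)Dg\m(\alpha)$. It is sub-Markov by (W1). Let $Q_{n,l}$ be the part of $Q^n$ coming from paths with $\sum\log\abs{g_j}\le l$. Along such a path $t$ varies by at most $2dl$.

\begin{lemma}\label{transfer}
If $C_0n\le l\le3\delta r$, then:
\begin{itemize}
\item[(a)] $\sum_{S_r}(\omega+\nu)(1-Q_{n,l}1)\ll e^{-cl}$;
\item[(b)] $\sum_{S_r}\abs{\nu Q_{n,l}-\nu}\ll e^{-cl}$ and $\sum_{S_r}\abs{\omega Q_{n,l}-\nu}\ll e^{-cn}$;
\item[(c)] $\sum_{\alpha\in S_r}\nu(\alpha)\,Q_{n,l}(\alpha,\set{t\ge t(\alpha)-1})\ll e^{-cn}$.
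\end{itemize}
\end{lemma}
\begin{proof}
Let $q\le p^{*n}$ be the law of $g_1\cdots g_n$ restricted to these paths. By (W2) its mass is at least $1-e^{-cl}$. We apply~\eqref{sep} to functions whose Lipschitz constants are $O(e^{C\delta r})$, with $C$ depending only on $d$; so only their integrals matter. For (a), take $(1+\rho^{[r]})(1-\sum q(g)Dg\m)$.

For (b), replacing $\nu$ by $\omega\rho^{[r]}$ on $\set{r/2\le t\le2r}$ changes a mass $O(e^{-cr})$, by~\eqref{sep}. By~\eqref{cocycle}, $(\omega u)Q_{n,l}=\omega\cdot(\check q*u)$ for any function $u$ on $Y$. Now use $\check p*\rho=\rho$ for the first bound, and Theorem~\ref{regular} for the second.

For (c), if $t(g\m\alpha)\ge t(\alpha)-1$ then $Dg\m(\alpha)\le\Pi(g)$, where $\Pi(g)=e\prod_{i\ge1}\norm{\sigma_ig}^2$. Take $\rho^{[r]}\sum q(g)\min(Dg\m,\Pi(g))$. After a change of variable, its integral is $\ll\sum q(g)\int\min(1,\Pi(g)Dg)$. This is negligible by (W3), because $\chi<\chi_0$.
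\end{proof}

Let $Q'$ be the kernel equal to $Q_{1,\delta s}$ at the points of $S_s$, for every $s$.

\begin{lemma}\label{flux}
Let $r_0\ge0$ be an integer. Let $\bar Q$ be a Markov kernel on $\PP^1K\cup\set\dagger$ such that $\bar Q(\alpha,\cdot)\ge Q(\alpha,\cdot)$ whenever $t(\alpha)\ge r_0$, and let $0\le f\le1$ satisfy $\bar Qf=f$. For $r\ge r_0$ the signed measure $\Delta_r=\nu_r\bar Q-\nu_r$ is finite, and the \newword{flux} $F=\angles{\Delta_r,f}$ is nonnegative and independent of $r$. With constants independent of $r_0,\bar Q,f$, we have:
\begin{itemize}
\item[(a)] $F\le\sum_{t(\beta)<r}(\nu_rQ')(\beta)f(\beta)+O(e^{-cr})$ for $r\ge r_0$;
\item[(b)] $\sum_{S_r}\omega f\ll n^2F+e^{-cn}$ for $r\ge4r_0$ and $1\le n\le\delta r/2C_0$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{transfer}(a), the positive measure $\nu_r(\bar Q-Q')$ has mass $O(e^{-cr})$. On $S_s$ the measure $\nu Q'$ lies between $\nu Q_{1,\delta s/3}$ and $\nu Q_{1,3\delta s}$, so $\sum_{S_s}\abs{\nu Q'-\nu}\ll e^{-cs}$. Also $\nu_rQ'\le\nu Q'$, with equality where $t$ is large. This gives the finiteness of $\Delta_r$, and the bound (a). The measure $\Delta_r-\Delta_{r+1}$ equals $(\nu1_{S_r})(\bar Q-1)$, which annihilates $f$; so $F$ is independent of $r$. Since $\nu_r\bar Q^n-\nu_r=\sum_{j<n}\Delta_r\bar Q^j$, we have
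\[
nF=\angles{\nu_r\bar Q^n-\nu_r,f}.
\]

Let $r\ge2r_0$ and $C_0n\le\delta r$. For $s\ge r$ put $l_s=\max(C_0n,\delta(s-r))$. The paths counted by $Q_{n,l_s}$ that end in $S_s$ stay in $\set{t\ge r_0}$, so $\bar Q^n$ counts them too. Such a path can start in $\set{t<r}$ only if $l_s=C_0n$. It then starts in one of $O(n)$ shells, and it increases $t$. By Lemma~\ref{transfer}(b,c), the negative part of $\nu_r\bar Q^n-\nu_r$ has mass
\[
\ll\sum_{s\ge r}e^{-cl_s}+ne^{-cn},
\]
which is negligible. Outside $\set{t\ge r}$ the measure $\nu_r\bar Q^n-\nu_r$ dominates $(\nu1_{S_r})\bar Q^n$. By Lemma~\ref{transfer}(a,c), the latter gives negligible mass to $\set{t\ge r}$. As $f$ is harmonic,
\begin{equation}\label{nF}
\sum_{S_r}\nu f\le nF+O(e^{-cn}).
\end{equation}
Letting $r$ and $n$ grow shows that $F\ge0$.

Finally, $\sum_{S_r}\omega f=\angles{(\omega1_{S_r})\bar Q^n,f}$. By Lemma~\ref{transfer}(a), we may replace $\bar Q^n$ by $Q_{n,C_0n}$ with a negligible error. The resulting measure lives on $O(n)$ shells $S_s$, all with $s\ge r/2$. By Lemma~\ref{transfer}(b) it is dominated by $\nu$, up to a negligible error. Applying~\eqref{nF} to each of these shells gives (b).
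\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $f$ be the indicator of an orbit $\Ocal$, and $r_0=0$. Complete $Q$ to a Markov kernel by staying put with the missing probability. If $F=0$, then Lemma~\ref{flux}(b) with $n\asymp r$ gives $\sum_{S_r}\omega f\ll e^{-cr}$. Then $\sum_\Ocal\omega^s$ converges for some $s<1$, against Theorem~\ref{growth}. So $F>0$.

A step from $S_{r+j}$ to $\set{t<r}$ has $\log\abs g>j/2d$. By Lemma~\ref{transfer}(a), the steps of $Q'$ of this kind carry $\nu$-mass $O(e^{-cj})$. So by Lemma~\ref{flux}(a) there is $A$ such that, for large $r$, the set $\Ocal_r=\Ocal\cap\set{r\le t<r+A}$ has $\nu$-mass at least $F/2$. For any $A'$, \eqref{sep} gives
\[
\nu(\Ocal_r)\le A'\omega(\Ocal_r)+CA\int(\rho-A')^++o(1)\qquad(r\to\infty).
\]
Fix $A'$ so large that the middle term is less than $F/4$. Then $\omega(\Ocal_r)$ is bounded away from $0$, so $\sharp\Ocal_r\gg e^r$ for all large $r$. As $e^t\asymp H^{2d}$, this proves (1).

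(2) Let $Z=\set{t<r_0}$, a finite set. Make $Z$ and $\dagger$ absorbing, and send the missing probability to $\dagger$. Let $f$ be the probability of never entering $Z$. It vanishes on $Z$, so Lemma~\ref{flux}(a) with $r=r_0$ gives $F\ll e^{-cr_0}$. By Lemma~\ref{flux}(b) with $n=r_0$, we have $\sum_{S_r}\omega f\ll e^{-cr_0}$ for all large $r$. Hence $\set{f\ge1/2}$ has upper density $O(e^{-cr_0})$. This set contains all points whose $\Gamma$-orbit misses $Z$, which proves (2).

(3) It suffices to show that, for $\alpha\in I_0$ with $f(\alpha)<1/2$, the $T$-orbit of $\alpha$ meets a finite set depending only on $r_0$ and $T$. This is clear if $\alpha$ is a cusp. Otherwise we claim that there is $\gamma\in\Gamma$ with $\gamma\m\alpha\in Z$, and with $\gamma o$ within a distance $R=R(r_0)$ of the geodesic ray from $o$ to $\alpha$.

We know that $\alpha\in\Gamma Z$. If $\alpha$ is a hyperbolic fixed point, the ray is asymptotic to a translate of one of finitely many axes, and the claim follows. If $\alpha$ has trivial stabilizer, at most $\sharp Z$ elements $\gamma$ satisfy $\gamma\m\alpha\in Z$. For one of them, the products $g_1\cdots g_n$ of the steps of $Q$ visit $\gamma$ with probability at least $1/(2\sharp Z)$. This probability equals $u\,D\gamma\m(\alpha)$, where $u$ is the probability that the $p$-walk visits $\gamma$. The same expression is a probability at every point of $\PP^1\Rbb$, so $u\le\norm\gamma^{-2}$. Thus $D\gamma\m(\alpha)\ge\norm\gamma^2/(2\sharp Z)$. This says that $\gamma o$ is at bounded distance from the ray, and proves the claim.

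Let $\Rcal$ be the ideal polygon whose vertices are the endpoints of the intervals $A_aI_0$. The polygons $A_{(k)}\Rcal$ cover the ray, so $A_{(k)}\m\gamma o$ is within $R$ of $\Rcal$ for some $k$. As the vertices of $\Rcal$ are cusps, only finitely many elements of $\Gamma^\pm$ send $o$ within $R$ of $\Rcal$. Hence $T^k\alpha=(A_{(k)}\m\gamma)(\gamma\m\alpha)$ lies in a finite set depending only on $r_0$ and $T$. This completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
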